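\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\E}[1]{\left\langle #1\right\rangle}

\title[Homogenization of nonsmooth convex energies]{Regularization by noise and optimal estimates in stochastic homogenization of nonsmooth convex lattice energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convex energy $\sum_eV_e(\nabla u(e))$ on $\Z^d$, $d\ge2$, with independent and identically distributed potentials that need be neither differentiable nor strictly convex. The main example is $V_e(s)=V_0(s-\eta_e)+\tau_es$. Here $V_0$ is any convex function that is uniformly elliptic at large scales, for instance a piecewise linear one, and $\eta_e,\tau_e$ are independent Gaussians of arbitrarily small variance.

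We prove that the homogenized energy is uniformly convex and of class $C^\infty$. The cell energy on a torus of size $L$ has variance $\lesssim L^{-d}$, stationary correctors exist for $d>2$, the homogenization error is $O(L^{-1})$ up to logarithms when $d=2$, and the corrector has a Gaussian scaling limit. The proof rests on an exact invariance principle: the law of the minimizer depends on each random function $V_e'$ only through its one-point marginals. Ellipticity and smoothness are therefore needed only in law. In particular, there is a linear program with independent data whose solution is exactly the Gaussian free field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation, informal statement and sharpness}

Attach to each edge $e$ of $\Z^d$ a random convex function $V_e:\R\to\R$, independently and with the same law, and consider minimizers of
\begin{equation}\label{eq:energy}
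\sum_eV_e\big(\nabla u(e)\big).
\end{equation}
The choice $V_e(s)=\frac12a(e)s^2$ with $0<\alpha\le a(e)\le\beta$ gives the random conductance model. For that model Gloria and Otto \cite{GO} proved that averages of the energy density fluctuate at the rate of the central limit theorem, and that stationary correctors exist for $d>2$.

Extensions of these results to nonlinear problems go through the linearized equation, whose conductances are $V_e''(\nabla u(e))$. They require control of these numbers from above and below in each realization. Networks with thresholds, plastic ranges or piecewise linear costs have no such control. If the $V_e$ are piecewise linear, then \eqref{eq:energy} is a linear program, dual to a minimum cost flow problem, and every linearized conductance is $0$ or $\infty$. Without disorder the homogenized energy is $\sum_iV(\xi_i)$, so it keeps every kink and every flat piece of the potential.

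We show that arbitrarily weak disorder can remove this degeneracy altogether. Let $V_0$ be any convex function whose right derivative satisfies
\begin{equation}\label{eq:coarse}
\lambda^{-1}\le\frac{V_0'(s+\ell)-V_0'(s)}{\ell}\le\lambda\qquad\text{for all }s\in\R,
\end{equation}
for some fixed $\ell>0$ and $\lambda\ge1$. Nothing is assumed below the scale $\ell$. Give each edge a random rest length and a random prestress:
\begin{equation}\label{eq:noisy}
V_e(s)=V_0(s-\eta_e)-V_0(-\eta_e)+\tau_es.
\end{equation}
The variables $\eta_e$ and $\tau_e$ form two independent i.i.d.\ families of centered Gaussians with positive variances. Each $V_e$ is exactly as degenerate as $V_0$. Nevertheless, the homogenized energy is smooth and uniformly convex, and the correctors obey the estimates of the linear theory.

The reason is the following. Freeze all potentials except $V_e$. The rest of the network then imposes a decreasing relation between the strain and the flux in $e$, and the state of $e$ is the point where this curve meets the increasing graph of $V_e'$. Whether that point lies to the left of a given $s$ is decided by the single number $V_e'(s)$. So the law of the minimizer depends only on the laws of the individual variables $V_e'(s)$. We are free to replace the graphs of $V_e'$ by their quantile curves, and these can be much more regular.

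An example shows both the effect and the sharpness of our estimates. Let $b$ be twice the length of a standard Gaussian vector in $\R^3$, let $\theta$ be independent and uniform on $[0,1]$, and set
\begin{equation}\label{eq:stairs}
V'(s)=b\Big(\Big\lfloor\frac sb+\theta\Big\rfloor+\frac12-\theta\Big),\qquad V(0)=0.
\end{equation}
This potential is piecewise linear. Given $b$, the variable $V'(s)-s$ is uniform on $[-b/2,b/2]$. It is therefore distributed as one coordinate of the Gaussian vector. Hence $V'$ has the same marginals as $s\mapsto s+g$ with $g$ standard Gaussian. For the latter law, the gradient of the corrector is the projection of a white noise onto gradients. Thus the solution of the linear program with costs \eqref{eq:stairs} is \emph{exactly} a discrete Gaussian free field. The corrector bound \eqref{eq:moments} and the rate in \eqref{eq:averages} below are attained in this example.

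The method has a limit. It gains nothing when the possible graphs of $V_e'$ do not cross, because they are then their own quantile curves. This happens if one of the two noises in \eqref{eq:noisy} is removed, and for minimal cuts, where $V_e(s)=a(e)|s|$. We claim no regularization in those cases. We also assume that the marginals are Lipschitz images of a Gaussian, so our hypotheses do not cover every law allowed in \cite{GO}.

\subsection{Discussion of earlier work}

Qualitative homogenization of random convex energies goes back to Dal Maso and Modica \cite{DMM}. For uniformly convex integrands with bounded Hessian, Armstrong and Smart \cite{AS} obtained algebraic rates. Armstrong, Ferguson and Kuusi \cite{AFK} proved that the homogenized integrand is smooth if the microscopic one is. Fischer and Neukamm \cite{FN} obtained optimal rates for uniformly elliptic monotone systems, and Clozeau and Gloria \cite{CG} treated nondegenerate operators with polynomial growth.

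Degenerate linear equations are well developed; see \cite{AD,GQ}, and \cite{AKL} for high contrast. There the set of degenerate edges is part of the data, whereas in \eqref{eq:energy} it is selected by the solution. For periodic energies of total variation type, Chambolle and Kreutz \cite{CK} showed that the homogenized energy stays piecewise linear. We know of no earlier result giving smoothness of the homogenized energy, or optimal corrector estimates, for piecewise linear potentials in dimension $d\ge2$.

The invariance principle has several relatives. Efetov and Larkin \cite{EL} found that, to all orders of perturbation theory, an elastic medium in a Gaussian random potential behaves as if the random force did not depend on the displacement. Such cancellations are usually explained by the supersymmetry of Parisi and Sourlas \cite{PS}. Proposition~\ref{prop:inv} is an exact statement of this kind for convex potentials with arbitrary laws. Its proof replaces one edge at a time, as in McDiarmid's comparison of directed and undirected percolation \cite{McD}. The marginals of \eqref{eq:stairs} are known from dithered quantization \cite{Sch} and from the layered multishift coupling \cite{Wil}.

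After the replacement we are left with a uniformly elliptic nonlinear equation. The results we need for it are lattice counterparts of results in \cite{AFK,FN} and, for the fluctuations, of the linear results in \cite{MN,DGO}. We prove them in full. The tools are known: a spectral gap inequality, the Caccioppoli estimate in probability of \cite{GO}, Meyers' perturbation argument \cite{Mey}, and the homogenization commutator of \cite{DGO}.

\medskip
Our notation is as follows.
\begin{itemize}
\item $\E\cdot$ is the expectation, $\var[\cdot]$ the variance, and $\|\cdot\|_p$ the $L^p$ norm in probability. For a stationary field on edges, $\|\cdot\|_p$ is maximized over the $d$ directions.
\item $V'$ is the right derivative of a convex function $V$, and $\partial V$ its subdifferential.
\item $\lesssim$ means $\le$ up to a constant. The constant may depend on $d$, the law of the potentials, the exponents in play, a bound on $|\xi|$, and fixed smooth data. It never depends on $L$ or $R$. We write $\sim$ when both $\lesssim$ and $\gtrsim$ hold.
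\item $\mu_d(L)=1$ for $d>2$, and $\mu_2(L)=(\ln L)^{1/2}$. We often write $\mu$ for $\mu_d(L)$. In $\mu^C$ the exponent may change from line to line.
\end{itemize}

\section{Main results}

\subsection{General framework}

\begin{defi}
A \emph{random potential} is a random convex function $V:\R\to\R$ such that $V(0)=0$, $V(s)\to\infty$ as $|s|\to\infty$, $\E{\min V}>-\infty$, and $\E{|V'(s)|}<\infty$ for every $s$.
\end{defi}

\begin{defi}\label{def:law}
A random potential is \emph{elliptic in law} if there are $0<\alpha\le\beta$ and a locally Lipschitz function $q:\R^2\to\R$ with
\begin{equation}\label{eq:q}
\alpha\le\partial_sq(s,g)\le\beta,\qquad|\partial_gq(s,g)|\le\beta(1+|s|)\qquad\text{a.e.},
\end{equation}
such that, for each fixed $s$, the variable $V'(s)$ has the law of $q(s,g)$ with $g$ standard Gaussian. It is \emph{smooth in law} if, in addition, $q$ is $C^\infty$ and each of its derivatives grows at most polynomially.
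\end{defi}

Let $\T_L=(\Z/L\Z)^d$ with $L\ge3$. We write $e=(x,i)$ for the edge from $x$ to $x+\mathbf e_i$, so that functions on edges are vector fields on $\T_L$. A vector $\xi\in\R^d$ is viewed as a constant field. We set $\nabla\phi(x,i)=\phi(x+\mathbf e_i)-\phi(x)$. The adjoint of $\nabla$ is $\nabla^*$, and $\Pi$ is the orthogonal projection onto gradients.

Given i.i.d.\ random potentials $V_e$, the cell energy is
\[
W_L(\xi)=L^{-d}\min_\phi\sum_eV_e\big((\xi+\nabla\phi)(e)\big).
\]
A \emph{corrector} $\phi=\phi_L$, with \emph{strain} $t$ and \emph{flux} $z$, is a solution of
\begin{equation}\label{eq:cell}
t=\xi+\nabla\phi,\qquad z(e)\in\partial V_e(t(e)),\qquad\nabla^*z=0,
\end{equation}
normalized by $\sum_x\phi(x)=0$.

\subsection{Statement of the main results}

\begin{theo}\label{th:ell}
Let $d\ge2$ and let the $V_e$ be i.i.d.\ and elliptic in law. For each $\xi$, the solution of \eqref{eq:cell} is almost surely unique. Moreover, the following hold for every $p<\infty$.
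\begin{enumerate}
\item[(i)] The corrector satisfies
\begin{equation}\label{eq:moments}
\|t\|_p+\|z\|_p\lesssim1,\qquad\|\phi\|_p\lesssim\mu_d(L).
\end{equation}
\item[(ii)] We have $\var[W_L(\xi)]\lesssim L^{-d}$. If $h$ is deterministic, supported in a ball of radius $1\le R\le L$, and $|h|\le R^{-d}$, then
\begin{equation}\label{eq:averages}
\Big\|\sum_eh\,(X-\E X)\Big\|_p\lesssim R^{-d/2}\qquad\text{for }X=t,\ z,\ tz.
\end{equation}
\item[(iii)] The limit $W_\ho=\lim_L\E{W_L}$ exists and is of class $C^{1,1}$, with $\alpha\,\mathrm{Id}\le D^2W_\ho\le\beta\,\mathrm{Id}$ almost everywhere. Furthermore,
\begin{equation}\label{eq:rate}
|\E{W_L}-W_\ho|+|D\E{W_L}-DW_\ho|\lesssim\mu_d(L)L^{-1}.
\end{equation}
\end{enumerate}
\end{theo}

\begin{theo}\label{th:smooth}
Assume in addition that the $V_e$ are smooth in law.
\begin{enumerate}
\item[(i)] $W_\ho\in C^\infty(\R^d)$.
\item[(ii)] Let $k$ be a smooth vector field on $\R^d/\Z^d$. Let $u_L$ minimize
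\[
\sum_eV_e(\nabla u(e))-\sum_xk(x/L)\cdot\nabla u(x)
\]
on $\T_L$, and let $\bar u$ solve $\operatorname{div}(DW_\ho(D\bar u)-k)=0$ on $\R^d/\Z^d$, both with mean zero. Then
\[
\Big\langle L^{-d}\sum_x\big|L^{-1}u_L(x)-\bar u(x/L)\big|^2\Big\rangle^{1/2}\lesssim\mu_d(L)^CL^{-1}.
\]
\item[(iii)] Fix $\xi$ and let $A=D^2W_\ho(\xi)$. There is a symmetric matrix $Q\ge0$ such that, for every smooth function $v$ on $\R^d/\Z^d$,
\[
L^{-d/2}\sum_xDv(x/L)\cdot A\nabla\phi_L(x)\ \longrightarrow\ \mathcal N\Big(0,\int Dv\cdot QDv\Big)\qquad\text{in law}.
\]
\end{enumerate}
\end{theo}

Both theorems apply to the model of the introduction.

\begin{prop}[Regularization by noise]\label{prop:noise}
If $V_0$ is convex and satisfies \eqref{eq:coarse}, then the potential \eqref{eq:noisy} is elliptic and smooth in law, whatever the positive variances of $\eta_e$ and $\tau_e$.
\end{prop}

\begin{coro}\label{cor:stat}
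Let $d>2$ and let the $V_e$ be i.i.d.\ and elliptic in law. For every $\xi$, equation \eqref{eq:cell} has a solution $(\phi,z)$ on $\Z^d$ that is a stationary function of the potentials and has finite moments of all orders.
\end{coro}

\subsection{Structure of the proof and auxiliary results}

The main ingredient uses neither the lattice nor the identical distribution of the potentials. Let $\mathcal E$ be a finite set, let $\mathcal G$ be a linear subspace of $\R^{\mathcal E}$ with orthogonal projection $\Pi$, and let $\xi\in\R^{\mathcal E}$. Put $\Pi^\perp=\mathrm{Id}-\Pi$. Minimizing $\sum_eV_e(t(e))$ over $\xi+\mathcal G$ amounts to solving
\begin{equation}\label{eq:abstract}
t\in\xi+\mathcal G,\qquad z\in\mathcal G^\perp,\qquad z(e)\in\partial V_e(t(e)).
\end{equation}
We encode a solution by the vector $w=\Pi t+\Pi^\perp z$, which determines it. By convex duality, the set $\mathcal S$ of these vectors is a product of the primal and the dual optimal sets. It is nonempty, closed and convex.

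\begin{prop}[Invariance principle]\label{prop:inv}
Let $(V_e)_{e\in\mathcal E}$ and $(\tilde V_e)_{e\in\mathcal E}$ be two families of independent random potentials. Assume that $V_e'(s)$ and $\tilde V_e'(s)$ have the same law for every $e$ and every $s$. Then:
\begin{enumerate}
\item[(i)] for every $y\in\R^{\mathcal E}$, the projections of $y$ onto $\mathcal S$ and onto $\tilde{\mathcal S}$ have the same law;
\item[(ii)] the two minimal energies have the same expectation;
\item[(iii)] if the solution $(\tilde t,\tilde z)$ is almost surely unique and integrable, then $(t,z)$ is almost surely unique and has the same law.
\end{enumerate}
\end{prop}

For a potential that is elliptic in law, we apply this with
\begin{equation}\label{eq:ref}
\tilde V_e(s)=\int_0^sq(s',g_e)\,ds',
\end{equation}
where the $g_e$ are independent standard Gaussians. We call \eqref{eq:ref} the \emph{reference model}. The identity in law holds for each fixed $\xi$. It does not hold jointly in $\xi$, and indeed $W_L$ itself may be piecewise linear.

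\begin{rem}
One-sided bounds are also inherited. Let $V$ be any random potential, and use the quantiles of $V'(s)$ in \eqref{eq:ref}. If $V'(s+\delta)$ is stochastically dominated by $V'(s)+\beta\delta$ for all $s$ and all $\delta>0$, then $\tilde V''\le\beta$. By Proposition~\ref{prop:inv}(ii), $D^2\E{W_L}\le\beta\,\mathrm{Id}$ for every $L$.

This applies with $\beta=1$ to $V(s)=a(|s-\eta|-|\eta|)$, where $a$ is standard exponential and $\eta$ is independent with density $\frac12e^{-|\eta|}$. Indeed, if $F$ is the distribution function of $\eta$, then $\mathbb P(V'(s)\le y)$ equals $1-F(s)e^{-y}$ for $y\ge0$ and $(1-F(s))e^y$ for $y<0$. This is nondecreasing in the direction $(1,1)$ because $F'\le\min(F,1-F)$.
\end{rem}

Three lemmas suffice to analyze the reference model. We write $\mathcal D$ for the gradient with respect to the Gaussian vector $g=(g_e)$. The first lemma is classical; see \cite{Pis} for \eqref{eq:poincare} and \cite{NP} for \eqref{eq:ibp}.

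\begin{lemma}\label{lem:gauss}
Let $Z$ be a $C^1$ function of $g$ such that $Z$ and $\mathcal DZ$ grow at most polynomially. For $2\le p<\infty$,
\begin{equation}\label{eq:poincare}
\|Z-\E Z\|_p\le C_p\big\||\mathcal DZ|\big\|_p.
\end{equation}
Let $g'$ be an independent copy of $g$ and $g^\rho=\rho g+\sqrt{1-\rho^2}\,g'$. If $\E Z=0$ and $\vartheta\in C^1_b(\R)$, then
\begin{equation}\label{eq:ibp}
\E{Z\vartheta(Z)}=\E{\vartheta'(Z)\Theta},\qquad\Theta=\int_0^1\mathcal DZ(g)\cdot\mathcal DZ(g^\rho)\,d\rho.
\end{equation}
\end{lemma}

For conductances $\alpha\le c(e)\le\beta$ on $\T_L$, let $T_ch$ be the gradient field that solves $\Pi(c\,T_ch)=\Pi h$. The operator $T_c$ is symmetric. Let $B_j$ be the set of edges $(x,i)$ with $|x|<2^j$, and let $B_{-1}=\emptyset$. Define
\[
|h|_{[r]}^2=\sum_{j\ge0}2^{jd(1-2/r)}\|h\|^2_{\ell^r(B_j\setminus B_{j-1})},\qquad
M_mf=\max_{j\ge0}\Big(2^{-jd}\sum_{B_j}|f|^m\Big)^{1/m}.
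\]
The norm $|\cdot|_{[2]}$ is the $\ell^2$ norm. The norms $|\cdot|_{[r]}$ with $r>2$ scale in the same way, and they leave room for H\"older's inequality.

\begin{lemma}[Meyers' estimate]\label{lem:meyers}
There is $r_0=r_0(d,\alpha,\beta)>2$ such that
\begin{equation}\label{eq:meyers}
|T_ch|_{[r]}\lesssim|h|_{[r]}\qquad\text{for }2\le r\le r_0.
\end{equation}
If $2\le r'<r$ and $1/m=1/r'-1/r$, then
\begin{equation}\label{eq:mult}
|fh|_{[r']}\le(M_mf)\,|h|_{[r]}.
\end{equation}
If $f$ is stationary and $p>m$, then $\|M_mf\|_p\lesssim\|f\|_p$.
\end{lemma}

The last lemma is a version of \cite[Lemma 2.7]{GO}.

\begin{lemma}[Caccioppoli's estimate in probability]\label{lem:cacc}
Let $\psi$ and $b$ be stationary on $\T_L$, and suppose that $\nabla^*(c\nabla\psi+b)=0$ with $\alpha\le c\le\beta$. For even $n\ge2$ and exponents with $n/p_1+2/p_2=1$,
\[
\|\nabla\psi\|_{n+2}^{n+2}\lesssim\|\psi\|_{p_1}^n\|b\|_{p_2}^2.
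\]
\end{lemma}

Section~\ref{sec:main} proves the invariance principle, the theorems and the corollary. Section~\ref{sec:noise} proves Proposition~\ref{prop:noise}. Lemmas~\ref{lem:meyers} and \ref{lem:cacc} are proved in Section~\ref{sec:aux}.

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Proposition~\ref{prop:inv}}

We regularize the constraints and leave the potentials untouched. For $\varepsilon\in(0,1]$ and $y\in\R^{\mathcal E}$, set
\[
P_\varepsilon(t)=\frac\varepsilon2|\Pi(t-y)|^2+\frac1{2\varepsilon}|\Pi^\perp(t-\xi)|^2-y\cdot\Pi^\perp(t-\xi),
\qquad J_\varepsilon(t)=P_\varepsilon(t)+\sum_eV_e(t(e)).
\]
The function $J_\varepsilon$ is uniformly convex. Let $t_\varepsilon$ be its minimizer.

\medskip
\noindent\emph{Step 1. The law of $t_\varepsilon$ and the number $\E{\min J_\varepsilon}$ are the same for both families.}

Replacing the potentials one at a time, we may assume that the families differ at a single index $e$. Condition on all the other potentials. Let $S(s)$ be the minimum of $J_\varepsilon(t)-V_e(t(e))$ under the constraint $t(e)=s$, and let $t^s$ be the unique minimizer. Neither depends on $V_e$. The function $S$ is finite and uniformly convex, $t_\varepsilon(e)$ is the minimizer of $V_e+S$, and $t_\varepsilon=t^{t_\varepsilon(e)}$.

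By strict convexity,
\[
t_\varepsilon(e)\le s\quad\Longleftrightarrow\quad V_e'(s)\ge-S'(s).
\]
The conditional probability of the right-hand side depends only on the law of $V_e'(s)$. So the conditional law of $t_\varepsilon(e)$, and with it that of $t_\varepsilon$, is unchanged when $V_e$ is replaced by $\tilde V_e$. Next,
\[
\min J_\varepsilon=S(0)-\int_0^\infty(V_e'+S')_-\,ds-\int_{-\infty}^0(V_e'+S')_+\,ds.
\]
By Tonelli's theorem, its conditional expectation is unchanged as well.

\medskip
\noindent\emph{Step 2. The limit $\varepsilon\to0$.}

Put $z_\varepsilon=-DP_\varepsilon(t_\varepsilon)$ and $w_\varepsilon=\Pi t_\varepsilon+\Pi^\perp z_\varepsilon$. These are deterministic functions of $t_\varepsilon$. We have $z_\varepsilon(e)\in\partial V_e(t_\varepsilon(e))$ and
\begin{equation}\label{eq:relaxed}
\Pi z_\varepsilon=-\varepsilon\Pi(w_\varepsilon-y),\qquad\Pi^\perp(t_\varepsilon-\xi)=-\varepsilon\Pi^\perp(w_\varepsilon-y).
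\end{equation}
Let $(t,z)$ be any solution of \eqref{eq:abstract}, encoded by $w\in\mathcal S$. Monotonicity of the subdifferentials gives
\[
0\le(t_\varepsilon-t)\cdot(z_\varepsilon-z)=-\varepsilon\,(w_\varepsilon-w)\cdot(w_\varepsilon-y).
\]
Hence $|w_\varepsilon-y|\le|w-y|$. In particular $w_\varepsilon$ is bounded. By \eqref{eq:relaxed} and the closedness of the graphs of $\partial V_e$, its limit points lie in $\mathcal S$. Therefore $w_\varepsilon$ converges to the projection $\pi(y)$ of $y$ onto $\mathcal S$. With Step 1, this proves (i).

Now take $y=0$. Then $P_\varepsilon\ge0$, and so
\[
\sum_eV_e(t_\varepsilon(e))\le\min J_\varepsilon\le\sum_eV_e(t(e))+\frac\varepsilon2|t|^2.
\]
Both sides converge to the minimal energy. Moreover, $\min J_\varepsilon$ lies between the integrable variables $\sum_e\min V_e$ and $\sum_eV_e(\xi(e))+|\xi|^2$. Dominated convergence proves (ii).

\medskip
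\noindent\emph{Step 3. Uniqueness.}

Under the assumption of (iii), part (i) shows that $\pi(y)$ is integrable and that its law does not depend on $y$. Projections onto convex sets satisfy
\[
|\pi(y)-\pi(y')|^2\le(\pi(y)-\pi(y'))\cdot(y-y'),
\]
and the right-hand side has mean zero. Almost surely, $\pi$ is therefore constant on a countable dense set, and $\mathcal S$ is a single point. \qed

\subsection{Proof of Theorem~\ref{th:ell}}

The reference model has a unique solution, with $z=q(t,g)$. It obeys the energy estimate
\begin{equation}\label{eq:apriori}
\alpha\|\nabla\phi\|_{\ell^2}\le\|q(\xi,g)\|_{\ell^2}.
\end{equation}
Proposition~\ref{prop:inv} thus gives uniqueness. It also reduces all the claims to the reference model, except the bound on $\var[W_L]$. We work with the reference model in Steps 1 to 4.

In Steps 1 to 3 we may assume that $q$ is smooth. Indeed, mollification preserves \eqref{eq:q} up to a constant factor in $\beta$, the solutions converge for each $g$, and the moment bounds pass to the limit.

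\medskip
\noindent\emph{Step 1. Linear functionals of $\nabla\phi$.}

Let $c=\partial_sq(t,g)$, $f=\partial_gq(t,g)$ and $T=T_c$. A variation $\delta g$ produces the variations $\delta t=-T(f\delta g)$ and $\delta z=c\,\delta t+f\delta g$. Since $T$ is symmetric, every field $h$ satisfies
\begin{equation}\label{eq:sens}
\sum_eh(e)\,\mathcal Dt(e)=-f\,Th.
\end{equation}
Let $1/m=1/2-1/r_0$, fix an even integer $p>m$, and put $N=1+\|\nabla\phi\|_p$. This number is finite by \eqref{eq:apriori}, and $\|f\|_p\lesssim N$ by \eqref{eq:q}. Stationarity gives $\E{\nabla\phi}=0$. So \eqref{eq:poincare} and Lemma~\ref{lem:meyers} yield, for deterministic $h$,
\begin{equation}\label{eq:linear}
\Big\|\sum_eh\nabla\phi\Big\|_p\lesssim\|M_mf\|_p\,|h|_{[r_0]}\lesssim N|h|_{[r_0]}.
\end{equation}

\medskip
\noindent\emph{Step 2. Proof that $N\lesssim1$.}

Let $3\le R\le L/3$. Let $\bar\phi$ be the moving average of $\phi$ over cubes of radius $R$, and let $\psi=\phi-\bar\phi$. The value of $\nabla\bar\phi$ on an edge at the origin is a functional as in \eqref{eq:linear}, with $|h|_{[r_0]}\lesssim R^{-d/2}$.

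Summing $\nabla\phi$ along nearly straight paths from the origin, we can also write $\psi(0)=\sum h\nabla\phi$. Here $h$ is supported in $\{|x|\lesssim R\}$ and $|h|\lesssim(1+|x|)^{1-d}$, so that $|h|_{[r_0]}^2\lesssim\ln R$. Consequently
\[
\|\nabla\bar\phi\|_p\lesssim R^{-d/2}N,\qquad\|\psi\|_p\lesssim(\ln R)^{1/2}N.
\]

We have $z=\hat c\nabla\psi+b$ with $\alpha\le\hat c\le\beta$ and $b=q(\xi+\nabla\bar\phi,g)$. By \eqref{eq:q}, $\|b\|_p\lesssim1+R^{-d/2}N$. Lemma~\ref{lem:cacc} with $n+2=p_1=p_2=p$ now gives
\[
N\lesssim1+R^{-d/2}N+(\ln R)^{1/2}\big(N^{1-2/p}+R^{-d/p}N\big).
\]
Fix $R$ large, independently of $L$, to absorb the terms that are linear in $N$. Young's inequality then gives $N\lesssim1$. For the remaining sizes $L<3R$, the same bound follows from \eqref{eq:apriori}.

\medskip
\noindent\emph{Step 3. Proof of \eqref{eq:moments} and \eqref{eq:averages}.}

Step 2 bounds all moments of $t$ and $z$. Let $G$ be the Green function of the Laplacian on $\T_L$. Then $\phi(0)=\sum\nabla G\,\nabla\phi$ and $|\nabla G|\lesssim(1+|x|)^{1-d}$, so
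\begin{equation}\label{eq:green}
|\nabla G|_{[r_0]}\lesssim\mu.
\end{equation}
With \eqref{eq:linear}, this proves \eqref{eq:moments}.

If $X=\Psi(t,g)$ for a smooth function $\Psi(s,g)$, then \eqref{eq:sens} gives
\begin{equation}\label{eq:chain}
\sum_eh(e)\,\mathcal DX(e)=h\,\partial_g\Psi-f\,T(h\,\partial_s\Psi).
\end{equation}
For $\Psi=s$, $q$ and $sq$, the multipliers in \eqref{eq:chain} are stationary with bounded moments. Apply Lemma~\ref{lem:meyers}, passing through an exponent between $2$ and $r_0$, and then \eqref{eq:poincare}. This gives $\|\sum h(X-\E X)\|_p\lesssim|h|_{[r_0]}$, and \eqref{eq:averages} follows after a translation.

\medskip
\noindent\emph{Step 4. Proof of (iii).}

Let $L\le L'\le2L$ with $L$ large. Couple the two tori so that they carry the same variables $g_e$ on a cube of side $L-1$. In the interior of this cube, $\delta=\phi_L-\phi_{L'}$ solves $\nabla^*(\hat c\nabla\delta)=0$ for some $\alpha\le\hat c\le\beta$. Let $\square$ be the concentric cube of half the size. The usual Caccioppoli inequality and \eqref{eq:moments} give
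\begin{equation}\label{eq:tori}
\Big\langle L^{-d}\sum_{\square}|t_L-t_{L'}|^2\Big\rangle\lesssim\mu^2L^{-2}.
\end{equation}

At every site $x$ we have $\E{W_L}=\sum_i\langle\tilde V_{(x,i)}(t(x,i))\rangle$ and $D\E{W_L}=\E{z(x)}$. Average these identities over $\square$. By \eqref{eq:tori} and \eqref{eq:moments}, both quantities change by $O(\mu/L)$ when $L$ is replaced by $L'$. Summing over dyadic scales proves convergence and \eqref{eq:rate}.

The function $W_L-\frac\beta2|\xi|^2$ is an infimum of concave functions. Since $\sum|\xi+\nabla\phi|^2=L^d|\xi|^2+\sum|\nabla\phi|^2$, the function $W_L-\frac\alpha2|\xi|^2$ is the minimum over $\phi$ of a jointly convex function, and is therefore convex. Both properties pass to $W_\ho$.

\medskip
\noindent\emph{Step 5. The variance of the energy.}

We return to the original potentials. Replace $V_e$ by an independent copy $\hat V_e$, and use the old minimizer as a competitor. The quantity $L^dW_L$ increases by at most
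\[
\hat V_e(t(e))-V_e(t(e))\le|t(e)|\,\big(|\hat V_e'(t(e))|+|V_e'(0)|\big).
\]
Since $\hat V_e$ is independent of $t(e)$, Definition~\ref{def:law} and \eqref{eq:moments} bound the second moment of the right-hand side. The Efron--Stein inequality gives $\var[L^dW_L]\lesssim L^d$. \qed

\subsection{Proof of Corollary~\ref{cor:stat}}

Extend $(V,\phi_L,z_L)$ periodically to $\Z^d$. By \eqref{eq:moments}, a subsequence converges in law. The limit $(V,\phi,z)$ is jointly stationary, solves \eqref{eq:cell} with i.i.d.\ potentials, and $(\phi,z)$ has all moments.

Let $\bar\phi$, $\bar t$ and $\bar z$ be the conditional expectations given $V$. They are stationary functions of $V$, with $\bar t=\xi+\nabla\bar\phi$ and $\nabla^*\bar z=0$. Let $V^*$ denote the Legendre transform, and sum over the $d$ edges $(0,i)$. Jensen's inequality and summation by parts give
\[
\sum\E{V_e(\bar t)+V_e^*(\bar z)}\le\sum\E{V_e(t)+V_e^*(z)}=\sum\E{tz}=\xi\cdot\E z=\sum\E{\bar t\bar z}.
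\]
Hence equality holds almost surely in Young's inequality $V_e(\bar t)+V_e^*(\bar z)\ge\bar t\bar z$. This means that $\bar z(e)\in\partial V_e(\bar t(e))$. \qed

\subsection{Proof of Theorem~\ref{th:smooth}}

By Proposition~\ref{prop:inv} it suffices to treat the reference model. For (ii), apply that proposition with $\xi=0$ to the potentials $V_{(x,i)}(s)-k_i(x/L)s$. The corrector is now a smooth function of $(\xi,g)$, and we keep the notation $c$, $f$, $T$.

Call a stationary field $X$ \emph{tame} if it has the following two properties.
\begin{itemize}
\item $\|X\|_p\lesssim\mu^{C}$ for every $p$.
\item For each $r\in(2,r_0]$ there is a random variable $\mathcal C$, with $\|\mathcal C\|_p\lesssim\mu^{C}$ for every $p$, such that $|\sum_eh(e)\mathcal DX(e)|\le\mathcal C|h|_{[r]}$ for all $h$.
\end{itemize}
Here $C$ may depend on $p$ and $r$. By \eqref{eq:mult}, sums and products of tame fields are tame. By \eqref{eq:chain}, so is $\Psi(t,g)$ whenever $\Psi$ and its gradient grow at most polynomially. By \eqref{eq:poincare}, a tame field satisfies
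\begin{equation}\label{eq:tame}
\Big\|\sum_eh\,(X-\E X)\Big\|_p\lesssim\mu^C|h|_{[r_0]}\qquad\text{for deterministic }h.
\end{equation}

\medskip
\noindent\emph{Step 1. All $\xi$-derivatives of $t$ and $z$ are tame, and those of $\phi$ have moments $\lesssim\mu^C$.}

By polarization it is enough to consider the powers $\partial^j$ of a directional derivative $\partial=\nu\cdot D_\xi$. We argue by induction on $j$. The case $j=0$ is known. Let $j\ge1$. Differentiating $\nabla^*q(t,g)=0$ gives
\begin{equation}\label{eq:hier}
\nabla^*(c\nabla\partial^j\phi+b_j)=0.
\end{equation}
Here $b_1=c\nu$, and for $j\ge2$ the field $b_j$ is a polynomial in $\partial t,\dots,\partial^{j-1}t$ whose coefficients are derivatives of $q$. So $b_j$ is tame. By the energy estimate, all moments of $\partial^jt$ are finite for fixed $L$.

Next apply $\partial^j$ to \eqref{eq:sens}, using $\partial T=-T(\partial c)T$. We find that $\sum_eh(e)\mathcal D\partial^jt(e)$ is a finite linear combination of terms
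\begin{equation}\label{eq:terms}
(\partial^{j_0}f)\,T(\partial^{j_1}c)\,T\cdots(\partial^{j_l}c)\,Th,\qquad j_0+\dots+j_l=j,\quad j_1,\dots,j_l\ge1.
\end{equation}
Each term has at most $j+1$ multipliers. The top derivative $\partial^jt$ occurs in at most one of them, and it occurs linearly. Every other factor is tame by induction.

Fix $r\in(2,r_0]$ and define $m$ by $(j+1)/m=1/2-1/r$. Alternating \eqref{eq:meyers} and \eqref{eq:mult}, we bound the $\ell^2$ norm of \eqref{eq:terms} by a constant times
\begin{equation}\label{eq:product}
M_m(\partial^{j_0}f)\,M_m(\partial^{j_1}c)\cdots M_m(\partial^{j_l}c)\,|h|_{[r]}.
\end{equation}
Take $r=r_0$, $h=\nabla G$ and any even $n>m$. Since $\E{\partial^j\phi}=0$, the estimates \eqref{eq:poincare} and \eqref{eq:green}, together with H\"older's inequality in probability, give
\[
\|\partial^j\phi\|_{n+1}\lesssim\mu^C\big(1+\|\nabla\partial^j\phi\|_{n+2}\big).
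\]
Now apply Lemma~\ref{lem:cacc} to \eqref{eq:hier} with $p_1=n+1$:
\[
\|\nabla\partial^j\phi\|_{n+2}^{n+2}\lesssim\mu^C\big(1+\|\nabla\partial^j\phi\|_{n+2}\big)^n.
\]
This bounds all moments of $\partial^jt$ and $\partial^j\phi$ by $\mu^C$. Returning to \eqref{eq:product}, we conclude that $\partial^jt$ is tame. So is $\partial^jz=c\nabla\partial^j\phi+b_j$.

\medskip
\noindent\emph{Step 2. Proof of (i).}

Since $D\E{W_L}=\E z$, Step 1 bounds every derivative of $\E{W_L}$ by $\mu^C$, locally uniformly in $\xi$. For $L\le L'\le2L$, the difference $\E{W_L}-\E{W_{L'}}$ is $O(\mu/L)$ by \eqref{eq:rate}. By interpolation, its $C^j$ norm on any ball is $O(L^{-1/2})$ for every $j$. Summing over dyadic scales, $\E{W_L}$ converges to $W_\ho$ in $C^j_{\rm loc}$ for every $j$.

\medskip
\noindent\emph{Step 3. A commutator estimate.}

Write $|h|_\av^2=L^{-d}\sum|h|^2$. Let $Y$ be tame, with $\E Y=0$ and $\nabla^*Y=0$. Let $\chi$ be a smooth function on $\R^d/\Z^d$ and $\chi_L=\chi(\cdot/L)$. We claim that
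\begin{equation}\label{eq:comm}
\big\||\Pi(\chi_LY)|_\av\big\|_p\lesssim\mu^CL^{-1}\|\chi\|_{C^2}.
\end{equation}

Decompose each component as $Y_i=\bar Y_i+\nabla^*S_i$, where $\bar Y_i$ is the spatial mean and $S_i=\nabla G*Y_i$. By \eqref{eq:tame} and \eqref{eq:green},
\begin{equation}\label{eq:pot}
L\|\bar Y_i\|_p+\|S_i\|_p\lesssim\mu^C.
\end{equation}
For a function $v$ of mean zero, set $v_i=v(\cdot+\mathbf e_i)\nabla_i\chi_L$. Testing $\nabla^*Y=0$ with $\chi_Lv$ gives
\[
\sum\chi_LY\cdot\nabla v=-\sum_i\sum_x\big(\bar Y_iv_i+S_i\cdot\nabla v_i\big).
\]
By Poincar\'e's inequality, $|v_i|_\av+L|\nabla v_i|_\av\lesssim\|\chi\|_{C^2}|\nabla v|_\av$. Taking the supremum over $v$ proves \eqref{eq:comm}. The constant depends on $Y$ only through the left-hand side of \eqref{eq:pot}, and it does so linearly.

\medskip
\noindent\emph{Step 4. Proof of (ii).}

By (i), Theorem~\ref{th:ell}(iii), and the De Giorgi and Schauder theorems, $\bar u$ is smooth. Set $\xi_x=D\bar u(x/L)$ and
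\[
w(x)=L\bar u(x/L)+\phi(x;\xi_x).
\]
By Step 1, $\|\nabla w(x)-t(x;\xi_x)\|_2\lesssim\mu^C/L$. Let $Y(x;\xi)=z(x;\xi)-\E{z(x;\xi)}$ and $J=DW_\ho(D\bar u)-k$. Using \eqref{eq:q} and \eqref{eq:rate}, we obtain
\begin{equation}\label{eq:resid}
q(\nabla w,g)(x)-k(x/L)=J(x/L)+Y(x;\xi_x)+O(\mu^C/L)\qquad\text{in }\|\cdot\|_2.
\end{equation}

The field $J$ is smooth and divergence free. So $\nabla^*J(\cdot/L)=O(L^{-2})$, and $|\Pi J(\cdot/L)|_\av\lesssim1/L$ by Poincar\'e's inequality.

To treat $Y$, multiply it by a smooth cutoff in $\xi$ that equals $1$ on the range of $D\bar u$, and expand it in a Fourier series $\sum_\omega Y_\omega(x)e^{i\omega\cdot\xi}$. Each $Y_\omega$ is centered and divergence free. By Step 1, \eqref{eq:pot} holds for every $\xi$-derivative of $Y$. It therefore holds for $Y_\omega$ with an additional factor $(1+|\omega|)^{-d-3}$. Apply \eqref{eq:comm} with $\chi=e^{i\omega\cdot D\bar u}$ and sum over $\omega$. The projection $\Pi$ of the second term in \eqref{eq:resid} is thus $O(\mu^C/L)$ too.

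Since $\Pi(q(\nabla u_L,g)-k(\cdot/L))=0$, monotonicity gives
\[
\alpha|\nabla u_L-\nabla w|_\av\le\big|\Pi\big(q(\nabla w,g)-k(\cdot/L)\big)\big|_\av.
\]
The right-hand side is $O(\mu^C/L)$ in $\|\cdot\|_2$. The claim follows from Poincar\'e's inequality and $\|\phi\|_2\lesssim\mu$.

\medskip
\noindent\emph{Step 5. Proof of (iii).}

Let $A_L=D^2\E{W_L}(\xi)$, which converges to $A$ by Step 2. In this step, put $k(x)=Dv(x/L)$ and
\[
Z=L^{-d/2}\sum_xk\cdot\big(z-\E z-A_L\nabla\phi\big).
\]
The field $k$ differs from a lattice gradient by $O(1/L)$, and $\nabla^*(z-\E z)=0$. By \eqref{eq:averages} with $R=L$, the variable in (iii) equals $-Z+o(1)$ in $L^2$. So it suffices to identify the limit law of $Z$.

By \eqref{eq:chain}, $\mathcal DZ=L^{-d/2}f\zeta$ with $\zeta=k-T(ck-A_Lk)$. The field $\zeta$ is characterized by two conditions: $\zeta-k$ is a gradient, and $\Pi(c\zeta-A_Lk)=0$. Write $\partial_i=\partial/\partial\xi_i$, sum over repeated indices, and compare $\zeta$ with
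\[
\tilde\zeta=k+\nabla(k_i\partial_i\phi)=k_i\partial_it+O(\mu^C/L).
\]
Here and below, errors are measured in $\||\cdot|_\av\|_p$ for any $p$. We have $c\,\partial_it=\partial_iz$ and $\E{\partial_iz}=A_L\mathbf e_i$. So \eqref{eq:comm} gives $\Pi(c\tilde\zeta-A_Lk)=O(\mu^C/L)$. By the energy estimate, $\zeta=k_i\partial_it+O(\mu^C/L)$.

Since all moments of $f$ are bounded, $\|\max_e|f|\|_p\lesssim L^{1/4}$. Let $X_i=f\partial_it$. The variable $\Theta$ of \eqref{eq:ibp} then satisfies
\[
\Theta=\int_0^1L^{-d}\sum_ek_ik_j\,X_i(e;g)X_j(e;g^\rho)\,d\rho+o(1)\qquad\text{in }L^1.
\]
The product $X_i(g)X_j(g^\rho)$ is tame as a function of $(g,g')$, uniformly in $\rho$. By \eqref{eq:tame},
\begin{equation}\label{eq:theta}
\Theta=\int Dv\cdot Q_LDv+o(1)\quad\text{in }L^1,\qquad
(Q_L)_{ij}=\sum_{e=(0,l)}\int_0^1\E{X_i(e;g)X_j(e;g^\rho)}d\rho.
\end{equation}
The matrix $Q_L$ is symmetric and nonnegative, because the Ornstein--Uhlenbeck semigroup is.

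It remains to see that $Q_L$ converges. Use the coupling of \eqref{eq:tori}, which is locally uniform in $\xi$, and interpolate with the bound on second $\xi$-derivatives from Step 1. This shows that $\partial_it_L-\partial_it_{L'}$ is $O(\mu^CL^{-1/2})$ in mean square on $\square$. By H\"older's inequality and the moment bounds, $|Q_L-Q_{L'}|\lesssim L^{-1/4}$ for $L\le L'\le2L$. Hence $Q_L$ converges to a matrix $Q$.

Let $\sigma^2=\int Dv\cdot QDv$. By \eqref{eq:ibp} and \eqref{eq:theta}, the characteristic function $\varphi$ of $Z$ satisfies $\varphi'(a)=-\sigma^2a\varphi(a)+o(1)$, locally uniformly in $a$. So $Z$ converges in law to $\mathcal N(0,\sigma^2)$. \qed

\section{Proof of the regularization by Gaussian noise}\label{sec:noise}

We now prove Proposition~\ref{prop:noise}. By \eqref{eq:coarse}, $V_0$ grows quadratically, so \eqref{eq:noisy} is a random potential. After rescaling strain and flux, which only changes $\ell$ and $\lambda$, we may assume that both variances are $1$.

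Let $\Gamma\subset\R^2$ be the graph of $\partial V_0$. It is a monotone curve, so its length in a disc of radius $r$ is at most $4r$. Every chord of $\Gamma$ with horizontal extent at least $\ell$ has slope in $[1/(2\lambda),2\lambda]$.

For $P=(s,z)\in\R^2$, let $U(P)=\mathbb P(V_e'(s)\le z)$. This is the convolution of the standard Gaussian density $\gamma$ on $\R^2$ with the indicator of the region above $\Gamma$. Therefore
\[
H:=\partial_zU=\int_\Gamma\gamma(P-y)\,dy_1>0,\qquad K:=-\partial_sU=\int_\Gamma\gamma(P-y)\,dy_2>0.
\]
Let $\Phi$ be the standard Gaussian distribution function, and define the smooth function $q$ by $U(s,q(s,g))=\Phi(g)$. Then $q(s,g)$ has the law of $V_e'(s)$, and
\begin{equation}\label{eq:dq}
\partial_sq=K/H,\qquad\partial_gq=\Phi'(g)/H.
\end{equation}
With $R=\operatorname{dist}(P,\Gamma)$ and $g=\Phi^{-1}(U(P))$, we shall prove
\begin{equation}\label{eq:goal}
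H\sim K,\qquad|D^jU|\lesssim(1+R)^{j-1}H\quad(j\ge1),\qquad\Phi'(g)\lesssim H.
\end{equation}

These bounds imply the proposition. The first and the third give \eqref{eq:q}. Differentiating \eqref{eq:dq} repeatedly expresses each derivative of $q$ as a polynomial in the quantities $D^jU/H$ and $\Phi^{(j)}(g)/H$ with $j\ge1$. These are bounded by powers of $1+R+|g|$, and $R\lesssim1+|s|+|q|\lesssim1+|s|+|g|$.

If $R$ stays bounded, then $H\sim K\sim1$ by \eqref{eq:coarse}, and \eqref{eq:goal} is clear. So assume that $R$ is large. By symmetry, assume also that $P$ lies above $\Gamma$.

\medskip
\noindent\emph{Step 1. The direction of the closest points.}

We claim that there is $\kappa\in(0,1)$ with the following property. If $y\in\Gamma$ and $w=P-y$ satisfies $|w|\le(1+\kappa)R$, then
\begin{equation}\label{eq:dir}
w_1\le-\kappa R\qquad\text{and}\qquad w_2\ge\kappa R.
\end{equation}

Let $\theta$ be small and $\kappa=\theta^2$. For $\theta R\ge\ell$, the curve $\Gamma$ contains points $y\pm\theta R(1,m_\pm)$ with $m_\pm\in[1/(2\lambda),2\lambda]$. Both are at distance at least $R$ from $P$. Expanding the squares gives
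\[
w_1+m_+w_2\le C\theta R,\qquad w_1+m_-w_2\ge-C\theta R,
\]
with $C=C(\lambda)$. Hence $|w_1+mw_2|\le C\theta R$ for some $m$ between $m_-$ and $m_+$. Since $|w|\ge R$, for small $\theta$ the numbers $w_1$ and $w_2$ have opposite signs and modulus at least $c(\lambda)R$. The case $w_1>0>w_2$ would put $P$ below $\Gamma$. This proves \eqref{eq:dir}.

\medskip
\noindent\emph{Step 2. The first two bounds in \eqref{eq:goal}.}

An arc of unit length at a closest point gives $H+K\gtrsim e^{-(R+1)^2/2}$. The points not covered by Step 1 are therefore negligible. For every $j$ there is $c>0$ such that
\begin{equation}\label{eq:far}
\int_{\Gamma\cap\{|w|>(1+\kappa)R\}}|w|^j\gamma(w)\,(dy_1+dy_2)\lesssim e^{-cR^2}(H+K).
\end{equation}
The function $y\mapsto\gamma(P-y)$ tends to zero at both ends of $\Gamma$. Integrating its differential along $\Gamma$ gives
\[
\int_\Gamma(-w_1)\gamma(w)\,dy_1=\int_\Gamma w_2\,\gamma(w)\,dy_2.
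\]
By \eqref{eq:dir} and \eqref{eq:far}, up to errors $o(H+K)$, the left-hand side lies between $\kappa RH$ and $2RH$, and the right-hand side between $\kappa RK$ and $2RK$. Thus $H\sim K$. Differentiating $H$ and $K$ under the integral and using \eqref{eq:far} gives the bound on $D^jU$.

\medskip
\noindent\emph{Step 3. The third bound in \eqref{eq:goal}.}

By \eqref{eq:dir}, \eqref{eq:far} and Step 2,
\[
\partial_zH=-\int_\Gamma w_2\,\gamma(w)\,dy_1\le-\tfrac12\kappa RH.
\]
The distance to $\Gamma$ does not decrease when $P$ moves upward. Therefore
\[
1-\Phi(g)=1-U(P)=\int_z^\infty H(s,z')\,dz'\lesssim H/R.
\]
The region below $\Gamma$ avoids the open disc of radius $R$ about $P$, and it contains a quarter of the unit disc centered at a closest point. So $e^{-(R+1)^2/2}\lesssim1-\Phi(g)\le\frac12$, which gives $0\le g\lesssim R$. The Gaussian tail estimate $\Phi'(g)\lesssim(1+g)(1-\Phi(g))$ now yields $\Phi'(g)\lesssim H$. \qed

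\section{Proofs of the other auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:meyers}}

We use two standard facts about the discrete Helmholtz projection, both uniform in $L$. Its kernel is bounded by $C(1+|x-x'|)^{-d}$, and it is bounded on $\ell^4$ by the Calder\'on--Zygmund theorem.

Split $h=\sum_jh_j$ according to the annuli $B_j\setminus B_{j-1}$. We have
\[
2^{ld/4}\|\Pi h_j\|_{\ell^4(B_l\setminus B_{l-1})}\lesssim2^{-|l-j|d/2}\,2^{jd/4}\|h_j\|_{\ell^4}.
\]
For $|l-j|\le1$ this is the $\ell^4$ bound. For $|l-j|\ge2$ it follows from the kernel bound and H\"older's inequality. By Young's convolution inequality, $\Pi$ is bounded for the norm $|\cdot|_{[4]}$.

The projection $\Pi$ has norm $1$ for $|\cdot|_{[2]}$. The norms $|\cdot|_{[r]}$ with $2\le r\le4$ form a complex interpolation scale, since the exponent of the weight is affine in $1/r$. So there is $r_0>2$ such that the norm of $\Pi$ is at most $(1-\frac\alpha{2\beta})^{-1}$ for $2\le r\le r_0$. Now
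\[
T_ch=\beta^{-1}\Pi h+\Pi\big((1-c/\beta)T_ch\big),\qquad0\le1-c/\beta\le1-\alpha/\beta.
\]
The last term can be absorbed, which proves \eqref{eq:meyers}.

Estimate \eqref{eq:mult} is H\"older's inequality on each annulus. For the final assertion, apply the Hardy--Littlewood maximal inequality on $\T_L$ to $|f|^m$, take expectations, and use stationarity. \qed

\subsection{Proof of Lemma~\ref{lem:cacc}}

On an edge $e$ with endpoints $x,x'$, we have $\nabla(\psi^{n+1})=\omega\nabla\psi$, where
\[
\omega=\sum_{l=0}^n\psi(x)^l\psi(x')^{n-l}\sim\psi(x)^n+\psi(x')^n
\]
because $n$ is even. Test the equation with $\psi^{n+1}$ and use the Cauchy--Schwarz inequality. This gives $\sum\omega|\nabla\psi|^2\lesssim\sum\omega b^2$. Since $|\nabla\psi|^n\lesssim\omega$, it follows that $\sum|\nabla\psi|^{n+2}\lesssim\sum\omega b^2$. Take expectations and apply H\"older's inequality. \qed

\end{document}
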